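# Orbital instability from record times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyries, Rademacher and Siero proved that unstable spectrum implies orbital instability of a manifold of equilibria of a quasilinear parabolic equation, without assuming a spectral gap or an unstable eigenvalue. We give a short proof. We stop a linear orbit at a time when its exponentially weighted norm sets a record. One step earlier, the nonlinear orbit is at the centre of a ball on which the time-one map strictly increases the norm. Such a ball contains no equilibrium. The proof needs no approximate eigenvectors and no hypothesis on the set of equilibria.

## 1. Known results and what is new

Let $T$ be a map defined near $0$ in a real Banach space, and suppose that

$$\|T(x)-Mx\|=O(\|x\|^\sigma)\quad\text{as }x\to0,\qquad \sigma>1,\qquad r(M)>1. \tag{1}$$

Here $M$ is a bounded linear operator and $r(M)$ is its spectral radius.

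Henry [He, Theorem 5.1.5], following Rutman and Daleckii [DK, Theorem VII.2.3], proved that $0$ is then unstable. Henry, Perez and Wreszinski showed that orbits also move away from a $C^1$ curve of fixed points through $0$; see [HPW, remark after Theorem 2] and the account in [AAP, Remark 4.2]. The superlinear remainder in (1) cannot be replaced by $C^1$ regularity [RS]. For a survey see [GTZ].

Meyries, Rademacher and Siero [MRS, Lemma 5.4] proved that orbits move away from a finite-dimensional $C^2$ manifold of fixed points whose tangent space at $0$ lies in $\ker(M-I)$. They deduced the *principle of linearized orbital instability* for quasilinear parabolic equations [MRS, Theorem 5.5] and for travelling waves [MRS, Theorem 5.3].

Their proof is the simplest I know of in that generality. It proceeds as follows.

1. Complexify, and choose an approximate eigenvector for a spectral value $re^{i\theta}$ of maximal modulus.
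2. Choose a large time $N$ for which $\sin N\theta$ is small, and estimate the real part of the linear orbit.
3. Compare the nonlinear orbit with the linear one.
4. Localize on the manifold and expand a chart to second order.
5. Separate the approximate eigenvector from the tangent space.

**What is new.** We keep step 3, which is Henry's variation-of-constants estimate. The other four steps are replaced by the fact that an unbounded sequence sets infinitely many records, together with the triangle inequality. Selecting record times is a familiar device, for instance in Pliss's lemma [Pl]. The point here is that one record gives both the bound needed in step 3 and the separation from the fixed points. I have not seen it used in this way.

The conclusion is also stronger: orbits move away from the set of *all* equilibria, which need not be smooth or finite-dimensional. Theorem 1, Theorem 2 and Corollary 3 below contain Lemma 5.4, Theorem 5.5 and Theorem 5.3 of [MRS], respectively. In passing from maps to equations, a single a priori estimate covers both settings of [MRS] and replaces the implicit function theorem. We use no result of [MRS] and no earlier instability theorem.

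## 2. Maps

**Theorem 1.** *Let $X$ be a real Banach space, let $V$ be a neighbourhood of $0$, and let $T:V\to X$ satisfy (1). Put*

$$Z=\{z\in V:\|T(z)\|\le\|z\|\}\cup(X\setminus V).$$

*There is $\varepsilon>0$ such that for every $\delta>0$ there is a finite orbit $x_0,\dots,x_N\in V$, with $x_{n+1}=T(x_n)$, satisfying*

$$\|x_0\|\le\delta,\qquad \operatorname{dist}(x_N,Z)\ge\varepsilon .$$

The set $Z$ contains all fixed points of $T$. It also contains all zeros of $T$, so the theorem covers [MRS, Lemma 5.4] whether its hypothesis on the manifold is read as $T(u)=u$ or, as printed, $T(u)=0$.

*Proof.* Fix $\rho$ with $1<\rho<r(M)<\rho^\sigma$. Since $\|M^n\|^{1/n}\to r(M)$, we have

$$\sup_n\rho^{-n}\|M^n\|=\infty,\qquad K:=\sum_{j\ge1}\rho^{-\sigma j}\|M^{j-1}\|<\infty .$$

Choose $\beta$ and a ball $B\subset V$ about $0$ on which $\|T(x)-Mx\|\le\beta\|x\|^\sigma$. Put

$$C=2^\sigma\beta K,\qquad \eta=\frac{\rho-1}{2(\|M\|+1)}<1 .$$

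Let $\alpha>0$ be so small that $B$ contains $\{\|x\|\le3\alpha\}$, that $C\alpha^{\sigma-1}\le1$, and that the last line of (4) below is positive. These conditions do not involve $\delta$.

**Choose a record.** By the uniform boundedness principle there is $v\in X$ for which the sequence $\rho^{-n}\|M^nv\|$ is unbounded. So there are arbitrarily large $N$ such that its term of index $N+1$ exceeds all earlier terms. Take such an $N$ with $\alpha\rho^{-N}\le\delta$. Set $y_n=tM^nv$, where $t>0$ is chosen so that $\|y_{N+1}\|=\rho\alpha$. Then

$$\|My_N\|=\rho\alpha,\qquad \|y_n\|\le a_n:=\alpha\rho^{\,n-N}\quad(0\le n\le N). \tag{2}$$

**Follow the linear orbit.** Let $x_0=y_0$, so that $\|x_0\|\le\delta$. We claim that for $0\le n\le N$ the iterate $x_n$ is defined and

$$\|x_n-y_n\|\le Ca_n^\sigma . \tag{3}$$

Note that (3) implies $\|x_n\|\le2a_n\le2\alpha$, and so $x_n\in B$. If the claim holds at all indices below $n$, then $x_n$ is defined and

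$$\|x_n-y_n\|=\Big\|\sum_{j=1}^nM^{j-1}\big(T(x_{n-j})-Mx_{n-j}\big)\Big\|
\le\sum_{j=1}^n\|M^{j-1}\|\,\beta\,(2a_n\rho^{-j})^\sigma\le Ca_n^\sigma .$$

This proves the claim.

**Look one step ahead.** Suppose $\|z-x_N\|\le\eta\alpha$. Then $\|z\|\le3\alpha$, so $z\in B$. Also $\|z-y_N\|\le\eta\alpha+C\alpha^\sigma$ by (3). Hence (2) gives

$$\begin{aligned}
\|T(z)\|-\|z\|&\ge\|My_N\|-\|y_N\|-(\|M\|+1)\|z-y_N\|-\beta(3\alpha)^\sigma\\
&\ge\tfrac12(\rho-1)\alpha-\big((\|M\|+1)C+3^\sigma\beta\big)\alpha^\sigma .
\end{aligned} \tag{4}$$

This is positive, so $z\notin Z$. Take $\varepsilon=\eta\alpha$. ∎

**Remark.** The vectors $v$ for which $\rho^{-n}\|M^nv\|$ is bounded form a meagre linear subspace. Thus $x_0$ can be taken on any prescribed ray outside this subspace, with the same $\varepsilon$. The escape time satisfies $N\le\log(\alpha/\|x_0\|)/\log\rho$, where $\rho$ may be taken arbitrarily close to $r(M)$. Henry's method gives the exact rate $r(M)$, but no rate is asserted in [MRS].

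## 3. Quasilinear parabolic equations

Let $X_1\hookrightarrow X_0$ be a dense continuous embedding of real Banach spaces. By a *generator* we mean an operator in $\mathscr L(X_1,X_0)$ that, with domain $X_1$, generates a strongly continuous analytic semigroup on $X_0$. Its graph norm is equivalent to the norm of $X_1$, by the open mapping theorem.

Consider

$$u'=\mathcal F(u):=A(u)u+F(u) \tag{5}$$

on an open subset $V$ of a phase space $X$, in either of the following settings.

**(L)** The spaces $X_0,X_1$ are Hilbert spaces, $1<p<\infty$, and $X=(X_0,X_1)_{1-1/p,p}$. The maps $A:V\to\mathscr L(X_1,X_0)$ and $F:V\to X_0$ are $C^1$ with locally Lipschitz derivatives. Each $A(u)$ is a generator.

**(H)** The phase space is $X=X_1$. The map $\mathcal F:V\to X_0$ is $C^1$ with locally Lipschitz derivative. Each $\mathcal F'(u)$ is a generator.

These include the two settings of [MRS, Theorem 5.5], where $A$ and $F$ are $C^2$. Let

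$$\mathcal E=\{e\in V\cap X_1:\mathcal F(e)=0\}$$

be the set of all equilibria. The linearization at $u_*\in\mathcal E$ is $L=\mathcal F'(u_*)$. In setting (L) this means

$$Lw=A(u_*)w+(A'(u_*)w)u_*+F'(u_*)w .$$

The last two terms are bounded from $X$ to $X_0$. Since $\|w\|_X\le C\|w\|_{X_0}^{1/p}\|w\|_{X_1}^{1-1/p}$, they have relative bound zero with respect to $A(u_*)$. Hence $L$ is a generator in both settings.

**Theorem 2.** *Assume (L) or (H). Let $u_*\in\mathcal E$, and suppose that $L$ has a spectral value $\lambda$ with $\operatorname{Re}\lambda>0$. Then there is $\varepsilon>0$ such that for every $\delta>0$ there are a solution $u$ of (5) and a time $N$ with*

$$\|u(0)-u_*\|_X\le\delta,\qquad \operatorname{dist}_X\big(u(N),\,\mathcal E\cup(X\setminus V)\big)\ge\varepsilon .$$

*In particular, $u_*$ is orbitally unstable with respect to every manifold of equilibria containing it.*

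We use the two standard facts on which these settings are built. In setting (L), put $\mathbb E(Y)=L^p(0,1;Y)$. In setting (H), fix $\theta\in(0,1)$ and let $\mathbb E(Y)$ consist of the continuous functions $w:[0,1]\to Y$ with finite norm

$$\sup_t\|w(t)\|_Y+\sup_{0<s<t\le1}s^\theta\,\frac{\|w(t)-w(s)\|_Y}{(t-s)^\theta}.$$

Write $\|w\|_\infty=\sup_{0\le t\le1}\|w(t)\|_X$ and $\|w\|_*=\|w\|_\infty+\|w\|_{\mathbb E(X_1)}$.

* **Well-posedness.** Equation (5) generates a continuous local semiflow $u(t;u_0)$ on $V$, with lower semicontinuous existence time. A solution that exists beyond time $1$ belongs to $\mathbb E(X_1)$. On $[0,1]$ it is of class $W^{1,p}$ in setting (L), and $C^1$ in setting (H), with values in $X_0$. See [Pr, §3] and [KPW, §2] for (L), and [Lu, Theorem 8.1.1 and §8.2] for (H).

* **Linear maximal regularity.** If $L$ is a generator, $x\in X$ and $g\in\mathbb E(X_0)$, then the solution of $w'=Lw+g$, $w(0)=x$, satisfies
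$$\|w\|_*\le C\big(\|x\|_X+\|g\|_{\mathbb E(X_0)}\big). \tag{6}$$
See [dS] and [Pr, §1] for (L), and [Lu, §4.3] for (H).

*Proof of Theorem 2.* We verify (1) for

$$T(x)=u(1;u_*+x)-u_*,\qquad M=e^L|_X,\qquad \sigma=2 .$$

By well-posedness, $T$ is defined on a small ball about $0$ in $X$. Below, $C$ denotes various constants.

**The spectral radius.** By analyticity, $e^L$ maps $X_0$ boundedly into $X_1\hookrightarrow X$. So $M\in\mathscr L(X)$, and $e^{(n+1)L}=M^ne^L$ on $X_0$. The spectral inclusion $e^{t\operatorname{spec}L}\subset\operatorname{spec}e^{tL}$ [EN, Theorem IV.3.6] gives

$$e^{(n+1)\operatorname{Re}\lambda}\le\|e^{(n+1)L}\|_{\mathscr L(X_0)}\le C\|M^n\|_{\mathscr L(X)} .$$

Therefore $r(M)\ge e^{\operatorname{Re}\lambda}>1$.

**The remainder.** Put $G(w)=\mathcal F(u_*+w)-Lw$. For functions $w$ with $\|w\|_\infty$ small,

$$\|G(w)\|_{\mathbb E(X_0)}\le C\|w\|_\infty\|w\|_{\mathbb E(X_1)} . \tag{7}$$

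Indeed, in setting (L), Taylor's formula gives

$$G(w)=\big(A(u_*+w)-A(u_*)\big)w+O(\|w\|_X^2)\quad\text{in }X_0 .$$

So $\|G(w)\|_{X_0}\le C\|w\|_X\|w\|_{X_1}$, and (7) follows by taking $L^p$ norms in time. In setting (H), we have $G(0)=0$ and $\|G'(w)\|\le C\|w\|_X$, so

$$\|G(w)-G(\tilde w)\|_{X_0}\le C\max(\|w\|_X,\|\tilde w\|_X)\,\|w-\tilde w\|_{X_1}.$$

Applying this to the pairs $(w(t),0)$ and $(w(t),w(s))$ gives (7).

Now let $w(t)=u(t;u_*+x)-u_*$, which solves $w'=Lw+G(w)$ with $w(0)=x$. By well-posedness, $\|w\|_*<\infty$, and $\|w\|_\infty\to0$ as $x\to0$. By (6) and (7),

$$\|w\|_*\le C\|x\|_X+C\|w\|_\infty\|w\|_* .$$

Hence $\|w\|_*\le2C\|x\|_X$ for small $x$. The function $w(t)-e^{tL}x$ has initial value $0$ and forcing $G(w)$, so (6) and (7) also give

$$\|T(x)-Mx\|_X\le C\|w\|_*^2=O(\|x\|_X^2).$$

Thus Theorem 1 applies. If $e\in\mathcal E\cup(X\setminus V)$, then $e-u_*$ is either a fixed point of $T$ or outside its domain. In both cases $e-u_*\in Z$. Since $u(N;u_*+x_0)=u_*+x_N$, the theorem follows. ∎

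## 4. Travelling waves

Let $\bar u(x-ct)$ be a travelling wave of

$$u_t=(a(u)u_x)_x+f(u,u_x),\qquad x\in\mathbb R,\quad u\in\mathbb R^d .$$

Assume that $\bar u$ is smooth and bounded, with all derivatives bounded. Assume that $a$ and $f$ are smooth near the closures of the ranges of $\bar u$ and $(\bar u,\bar u')$, respectively. Assume also that $a(\bar u)$ is uniformly positive definite; it need not be symmetric.

In the moving frame, a perturbation $u$ of $\bar u$ solves an equation

$$u_t=a(\bar u+u)u_{xx}+\varphi(x,u,u_x). \tag{8}$$

Here $\varphi(x,0,0)=0$, and all derivatives of $\varphi$ are bounded when its last two arguments are small. Let $S=\{\bar u(\cdot+\tau)-\bar u:\tau\in\mathbb R\}$. As in [MRS], let $(X_0,X,X_1)$ be one of

$$(H^1,H^2,H^3),\qquad (L^2,B^{2-2/p}_{2,p},H^2),\qquad (\mathrm{BUC},\mathrm{BUC}^2,\mathrm{BUC}^2).$$

In the second triple $p$ is large; any $p>4$ will do. BUC denotes the bounded uniformly continuous functions.

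**Corollary 3.** *Suppose that the linearization of (8) at $0$, realized on $X_0$, has spectrum in $\{\operatorname{Re}\lambda>0\}$. Then there is $\varepsilon>0$ such that (8) has solutions that start arbitrarily close to $0$ in $X$ and reach distance at least $\varepsilon$ from $S\cap X$.*

In all cases of [MRS, Theorem 5.3] one has $S\subset X$, so this is the orbital instability asserted there. We need no assumption on the asymptotic states of $\bar u$.

*Proof.* Put $A(u)=a(\bar u+u)\partial_x^2$ and $F(u)=\varphi(\cdot,u,u_x)$, and let $V$ be a small ball about $0$ in $X$. Each $e\in S\cap V$ solves $e''=-a(\bar u+e)^{-1}F(e)\in X_0$. So it lies in $X_1$ and is an equilibrium. By Theorem 2, it remains to make the routine check that the first two triples satisfy (L), the first with $p=2$, and that the third satisfies (H).

*Smoothness.* Let $Y$ be the Banach algebra $H^1$, $L^2\cap L^\infty$ or BUC, respectively. The map $u\mapsto(u,u_x)$ is bounded from $X$ to $Y\times Y$; for the second triple this uses $2-2/p>3/2$. Also $Y\hookrightarrow X_0$, and multiplication $Y\times X_0\to X_0$ is bounded. If $\psi(x,z)$ has bounded derivatives and $\psi(x,0)=0$, then $z\mapsto\psi(\cdot,z(\cdot))$ is smooth near $0$ in $Y$, by the chain rule and Taylor's formula. Applying this to $\varphi$ and to $a(\bar u(x)+z)-a(\bar u(x))$ shows that $F$ and $A$ are smooth.

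*Generation on $L^2$ and $H^1$.* For $u\in V$, the matrix $b=a(\bar u+u)$ is uniformly positive definite, and $b,b'$ are bounded. The form $\int(bw'\cdot\bar z'+b'w'\cdot\bar z)$ is bounded on $H^1$ and satisfies Gårding's inequality. Hence $b\partial_x^2$ is a generator on $L^2$, with domain $\{w\in H^1:bw'\in H^1\}=H^2$. By interpolation it is a generator on $H^1=(L^2,H^2)_{1/2,2}$, with domain $\{w\in H^2:bw''\in H^1\}=H^3$.

*Generation on BUC.* We use the standard Combes–Thomas conjugation by a weight. For large $\operatorname{Re}\lambda$ and $\mu=|\lambda|^{1/2}$, the operator $P=\lambda-b\partial_x^2:H^2\to L^2$ is invertible, and

$$\mu^2\|w\|_{L^2}+\mu\|w'\|_{L^2}\le C\|Pw\|_{L^2}.$$

For $\xi\in\mathbb R$ let $h(x)=\cosh(\kappa\mu(x-\xi))$. Then

$$h^{-1}Ph=P-2b\,(h'/h)\,\partial_x-\kappa^2\mu^2b,\qquad |h'/h|\le\kappa\mu .$$

For a small $\kappa>0$ independent of $\lambda$ and $\xi$, a Neumann series shows that $h^{-1}Ph$ is invertible and satisfies the same estimate with constant $2C$. So for $g\in\mathrm{BUC}$ the equation $Pz=g$ has a unique solution $z=hw$ in $hH^2$. This space contains $\mathrm{BUC}^2$ and does not depend on $\xi$. Moreover,

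$$|z(\xi)|^2=|w(\xi)|^2\le2\|w\|_{L^2}\|w'\|_{L^2}\le C\mu^{-3}\|g/h\|_{L^2}^2\le C|\lambda|^{-2}\|g\|_{L^\infty}^2 .$$

Thus $z$ and $z''=b^{-1}(\lambda z-g)$ are bounded, and therefore so is $z'$. The equation then gives $z\in\mathrm{BUC}^2$. This resolvent bound on a half-plane, together with the density of $\mathrm{BUC}^2$, shows that $b\partial_x^2$ is a generator on BUC. So is $\mathcal F'(u)$, which differs from it by lower-order terms with BUC coefficients. ∎
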